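\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}
\newenvironment{demo}{\par\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Scalar products and Bohr-Sommerfeld phases\\ at avoided crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection{Interferences in the adiabatic limit}

Consider the system $\frac hi X'=B_\mu(t)X$, where $B_\mu(t)$ is a Hermitian
matrix, and suppose that two eigenvalues of $B_0(t)$ cross transversally at two
different times. For small $\mu$, a wave splits at the first avoided crossing and
its two parts meet again at the second one. Each crossing is governed by the
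Landau-Zener formula, but the outcome also depends on the phase shift between the
two parts. This shift is attached to the closed curve formed by the graphs of the
two eigenvalues. Phases of the same kind enter the quantization rules of a
Born-Oppenheimer Hamiltonian $-h^2\frac{d^2}{dx^2}+V_\mu(x)$.

\subsection{The general result}

Let $\hat H_\mu$ be a self-adjoint $N\times N$ system of semi-classical
pseudo-differential operators ($\Psi$DO's) on $\R$, smooth in $\mu\in(\R^d,0)$,
with Weyl symbol $H_\mu+hH^1_\mu+\cdots$. Put $p_\mu=\det H_\mu$ and let
$C_\mu=p_\mu^{-1}(0)$ be the {\it dispersion relation}. To a cycle $c$ of $C_0$
whose vertices are transversal crossings, Colin de Verdi\`ere \cite{CV} attaches
a {\it Bohr-Sommerfeld phase} ${\bf S}_h(\mu)\sim\sum S_k(\mu)h^k$. His main
result \cite[Theorem 3]{CV} is the formula
\begin{equation}\label{main}
S_1(0)=S_1^\nabla(0)+m(c)\frac{\pi}{2}\pmod{2\pi},
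\end{equation}
where $S_1^\nabla(0)$ is a Berry-type phase and $m(c)\in\frac12\mathbb Z$ is a
singular Maslov index. We give a simpler proof of it.

The difficulty is to find the jump of phase at a corner of $c$. In \cite{CV}, the
Fourier integral operator (FIO) of the local normal form is written with a
generating function, a triple and a double oscillatory integral are evaluated,
and their Hessians are compared. This is carried out for one of the four corners
and for a generic canonical transformation, with a reference to \cite{CP} for the
general scheme.

We never write down the FIO. At $\mu=0$, the model solutions are, to leading
order, constant vectors multiplied by $1$ or by $\sqrt{2\pi h}\,\delta$.
{\it The scalar product of these two scalar factors is positive, and a unitary
operator preserves it.} One Fresnel integral in one variable then gives the jump,
for all corners and all canonical transformations.

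This proof is in Section \ref{sec:S1}. We also prove the two other properties of
${\bf S}_h$ announced in the introduction of \cite{CV}. That it is real
\cite[Lemma 1]{CV} follows from a second scalar product, without scattering
matrices (Section \ref{sec:def}). That $S_0$ is classical \cite[Theorem 2]{CV} is
proved in Section \ref{sec:S0}, which is not needed for (\ref{main}). No lemma of
\cite{CV} is used. The local normal forms of \cite{CV1,CV2} belong to the
statement, because ${\bf S}_h$ is defined from a choice of them; we do not
reprove their existence.

\subsection{Earlier work}

Singular Bohr-Sommerfeld phases and their Maslov indices come from the scalar
theory \cite{CP,CVN}. The evaluation of the overlap of two transversal WKB states
goes back to Landau (see \cite[\S 90]{LL}); in geometric quantization it appears
as the Blattner-Kostant-Sternberg pairing (see \cite{GS}). The scalar product of
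Section \ref{sec:def} is the microlocal Wronskian of Helffer and Sj\"ostrand
\cite{HS,ILR}. The closest recent work is that of Higuchi, Louatron and Taira
\cite{HLT}, on the transfer matrix at a single, possibly tangential, crossing
with a coupling of size $h$. They normalize WKB solutions by pairing them with a
Gaussian, and they remove a turning point by a rotation, as we shall do. Our
contribution is the use of the overlap to replace the computation at the corners.

\section{WKB solutions and the local model}

All identities are microlocal and hold modulo $O(h^\infty)$. Symbols have
expansions in integer powers of $h$, and everything is smooth in $\mu$. Scalar
products are linear on the left. We put $D=\frac hi\frac{d}{dx}$,
$\hat u(\xi)=(2\pi h)^{-1/2}\int e^{-ix\xi/h}u(x)\,dx$ and
$\{a,b\}=\partial_\xi a\,\partial_xb-\partial_xa\,\partial_\xi b$. In the phase
plane, the $x$-axis points to the right and the $\xi$-axis upwards.

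\subsection{The regular theory}

A {\it WKB function} on a curve $\Lambda$ is a Lagrangian distribution associated
to $\Lambda$. Where $\Lambda$ is a graph over $x$, it reads
$u=e^{i\phi/h}(a_0+ha_1+\cdots)$. Where $\Lambda$ is a graph over $\xi$, the
function $\hat u$ has this form, with $\phi-x\xi$ in place of $\phi$. The
{\it phase} $\phi$ is a primitive of $\xi\,dx$ on $\Lambda$. We say that $u$ is
{\it elliptic} where $a_0\neq0$. The unit vector $a_0/|a_0|$, taken in the
$x$-representation, is then called the {\it polarization} of $u$.

A {\it turning point} of an oriented curve is a point with vertical tangent and
nonzero curvature. Its {\it sign} is $+1$ if the tangent turns counterclockwise
there, and $-1$ otherwise.

Besides stationary phase in one variable, we use two standard facts. Neither
involves crossings.

\begin{itemize}
\item[(F1)] {\it The calculus} \cite{Du,Zw}. A $\Psi$DO $A$ keeps the phase of a
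WKB function and multiplies $a_0$ by its principal symbol $\sigma(A)$. Let $U$ be
a unitary FIO associated to $\chi$. Then $UAU^\star$ is a $\Psi$DO with principal
symbol $\sigma(A)\circ\chi^{-1}$. Moreover $U$ maps WKB functions on $\Lambda$ to
WKB functions on $\chi(\Lambda)$ and preserves ellipticity. The new phase is
$(\phi+F)\circ\chi^{-1}$, where $F$ is a primitive of
$\chi^\star(\xi\,dx)-\xi\,dx$ depending only on $U$. If $\chi$ is linear and $U$
is metaplectic, the whole Weyl symbol of $UAU^\star$ is that of $A$ composed with
$\chi^{-1}$.

\item[(F2)] {\it The WKB-Maslov construction} \cite{Du,LF,EW}. Along an arc of
$C_\mu$ where $dp_\mu\ne0$, the equation $\hat H_\mu u=0$ has an elliptic WKB
solution. On any subarc, it is unique up to a constant factor
$e^{i\sigma/h}(c_0+hc_1+\cdots)$ with $\sigma$ real and $c_0\ne0$. Its
polarization is parallel for a unitary connection $\nabla$ on the line bundle
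$L=\ker H_\mu$, except that it is multiplied by $e^{\pm i\pi/2}$ at a turning
point of sign $\pm1$.
\end{itemize}

The connection $\nabla$ is that of the transport equation. Let $\lambda$ be the
eigenvalue of $H_\mu$ which vanishes on the arc, and $\nu$ a local unit
eigenvector for $\lambda$. The section $b\nu$ is parallel when, along the
Hamiltonian flow of $\lambda$,
\begin{equation}\label{transport}
\dot b+i\lambda_1b=0,\qquad
\lambda_1=\langle H_\mu^1\nu,\nu\rangle
+\frac1{2i}\big\langle\{H_\mu+\lambda,\nu\},\nu\big\rangle
\end{equation}
(see also \cite{BFW}). We only need to know that this equation keeps its form
under rotations of the phase plane.

\subsection{The model at a crossing}

A {\it normal form} at a crossing $z$ of $C_0$ consists of germs of canonical
transformations $\chi_\mu$ with $\chi_0(0)=z$, scalar unitary FIO's $U_\mu$
associated to them, and elliptic matrix $\Psi$DO's $A_\mu$, such that near the
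origin
\begin{equation}\label{nf}
A^\star U^\star\hat H\,UA=
\begin{pmatrix}D&\alpha\\ \bar\alpha&x\end{pmatrix}\oplus Q .
\end{equation}
Here $Q$ is elliptic, $\alpha\sim\sum\alpha_k(\mu)h^k$ and $\alpha_0(0)=0$. We put
$\gamma=|\alpha|^2$ and $g=|\alpha_0|^2$. Near $z$, the curve $C_\mu$ is the image
of $\{x\xi=g\}$ by $\chi_\mu$.

Away from the origin, $\{x\xi=g\}$ has two {\it horizontal} arcs, close to the
$x$-axis, and two {\it vertical} arcs, close to the $\xi$-axis. With $(e_k)$ the
canonical basis of $\C^N$, the right-hand side of (\ref{nf}) annihilates $w_1$ on
the horizontal arcs and $w_2$ on the vertical ones, where
\begin{equation}\label{model}
w_1(x)=|x|^{i\gamma/h}\Big(e_1-\frac{\bar\alpha}{x}\,e_2\Big),\qquad
\hat w_2(\xi)=|\xi|^{-i\gamma/h}\Big(e_2-\frac{\alpha}{\xi}\,e_1\Big).
\end{equation}
These are the four model solutions of \cite{CV}. Their images $UAw_k$ give one
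{\it distinguished solution} of $\hat H_\mu u=0$ on each of the four arcs of
$C_\mu$ near $z$.

\section{The phase of a cycle}\label{sec:def}

\subsection{Definition}

We fix a normal form at each crossing. Let $c$ be a closed path without U-turns
in the graph $C_0$, with successive vertices $z_1,\dots,z_n$ and $z_{n+1}=z_1$.
The vertices are crossings, and $dp_0\ne0$ at the other points of $c$. This
includes the simple cycles of \cite{CV}. We assume $n\geq1$; without vertices,
(\ref{main}) is contained in (F2).

A superscript $-$ will refer to the arc by which $c$ arrives at a vertex, and $+$
to the arc by which it leaves. Let $W_j^\pm$ be the corresponding distinguished
solutions at $z_j$. By (F2), we can continue $W_j^+$ along the arc of $C_\mu$
which follows the edge $[z_j,z_{j+1}]$, and we find
\begin{equation}\label{yj}
W_j^+=y_j\,W_{j+1}^-,\qquad y_j=e^{i\sigma_j/h}(c_{j,0}+hc_{j,1}+\cdots).
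\end{equation}

\begin{defi}
The Bohr-Sommerfeld phase ${\bf S}_h(\mu)\sim\sum S_k(\mu)h^k$ of $c$ is given by
$\exp(i{\bf S}_h/h)=y_1\cdots y_n$. In particular $S_0=\sum\sigma_j$ and
$e^{iS_1}=\prod c_{j,0}$.
\end{defi}

This is the definition of \cite[\S3.2]{CV}, with $W_j^+$ as the solution chosen on
the $j$-th edge.

\subsection{The phase is real}

\begin{lemm}\label{lem:flux}
For every $j$, $|y_j|=1+O(h^\infty)$. Hence all the $S_k$ are real.
\end{lemm}

\begin{demo}
Let $u$ be a WKB solution on an oriented open arc. Choose a WKB function $v$ on
this arc, equal to $0$ near its beginning and to $u$ near its end. The
microsupport of $\hat Hv$ is compact in the arc, so we may put
\[ J(u)=\frac ih\langle\hat Hv,u\rangle . \]
For another choice $v'$, the microsupport of $v-v'$ is compact, and
$\langle\hat H(v-v'),u\rangle=\langle v-v',\hat Hu\rangle=0$. So $J(u)$ does not
depend on $v$, and $J(yu)=|y|^2J(u)$.

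If $u=UAw_1$ on a part of the arc, take there $v=UA(\rho w_1)$, where $\rho(x)$
goes from $0$ to $1$ inside this part. By (\ref{nf}) and (\ref{model}),
\[ J(u)=\langle\rho'|x|^{i\gamma/h}e_1,w_1\rangle=\int\rho'(x)\,dx=\pm1 . \]
If $u=UAw_2$, a cut-off in $\xi$ gives $J(u)=-\int\rho'(\xi)\,d\xi=\pm1$. It
remains to apply $J$ to (\ref{yj}).
\end{demo}

\section{The classical term $S_0$}\label{sec:S0}

\subsection{A formula for $S_0$}

The phase $\psi$ of the model solutions (\ref{model}) is $g\ln|x|$ on the
horizontal arcs and $g(1-\ln|\xi|)$ on the vertical ones. On $\{x\xi=g\}$ we have
\begin{equation}\label{glog}
g\ln|x|-g(1-\ln|\xi|)=g(\ln|g|-1).
\end{equation}
By (F1), the distinguished solutions at $z_j$ have the phase
$\phi_j=(\psi_j+F_j)\circ\chi_j^{-1}$. Choose points $P_j^\pm$ on the two arcs of
$C_\mu$ used by $c$ at $z_j$. Comparing the phases in (\ref{yj}) and adding, we
get
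\begin{equation}\label{S0}
S_0(\mu)=\sum_{j=1}^n\Big(\int_{P_j^+}^{P_{j+1}^-}\xi\,dx
+\phi_j(P_j^+)-\phi_j(P_j^-)\Big).
\end{equation}
The additive constants in the $F_j$ cancel, so only $C_\mu$ and the charts
$\chi_j$ appear here. This is the argument of \cite[Theorem 2]{CV}, made
explicit.

\subsection{Independence of the charts}

In \cite{CV}, $S_0$ is regarded as a formal series along the set
$Z=\{g_1=\dots=g_n=0\}$. We complete the argument by checking that this series
does not depend on the charts.

\begin{theo}\label{theo:S0}
Take two systems with the same dispersion relations $C_\mu$, and any normal forms
for them. Then $\tilde S_0-S_0=O(\sum_jg_j^K)$ for every $K$. Thus the Taylor
series of $S_0$ along $Z$ is determined by the family $C_\mu$.
\end{theo}

\begin{demo}
Fix a vertex and drop the index $j$. The difference $\tilde\phi-\phi$ is constant
on each of the four arcs. By (\ref{S0}), it is enough to show that the four
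constants agree up to $O(g^\infty)$. Put
$\kappa=\tilde\chi^{-1}\circ\chi=(X,\Xi)$ and $E=\tilde F\circ\kappa-F$.

If $g=0$, the curve is a cross and $\tilde g=0$. The difference is then the
continuous function $E$, and the constants are equal.

Let $g=r^2>0$, and put $(x,\xi)=(r\tau,r/\tau)$ with $1\le|\tau|\le2$. By Taylor's
formula, a smooth function of $(x,\xi)$ is, up to $O(r^K)$, a Laurent polynomial
in $\tau$ of bounded degree. The equivalence of norms in finite dimension gives:
\begin{itemize}
\item[$(*)$] if a linear combination of $\ln\tau$ and of the $\tau^k$,
$0<|k|\le M$, is constant on $[1,2]$ up to $O(r^K)$, then its coefficients are
$O(r^K)$.
\end{itemize}

Apply $(*)$ with $K=3$ to $f=X\Xi$, which equals $\tilde g$ on the hyperbola. We
get $df(0)=O(r^2)$ and $f_{xx}(0),f_{\xi\xi}(0)=O(r)$. Since
$df=\Xi\,dX+X\,d\Xi$, it follows that $\kappa(0)=O(r^2)$, and then that
$X_x\Xi_x$ and $X_\xi\Xi_\xi$ are $O(r)$ at the origin. As $\det\kappa'(0)=1$, the
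matrix $\kappa'(0)$ is diagonal or antidiagonal up to $O(r)$. The second case
would give $\tilde g=-r^2+O(r^3)<0$, and is excluded. So $\kappa$ sends horizontal
arcs to horizontal arcs, and $X/x=X_x(0)+O(r)$ with $X_x(0)$ bounded away from
$0$. Expanding the logarithm, we see that $\ln|X/x|$ is also a Laurent polynomial
of bounded degree up to $O(r^K)$, the same one for both signs of $\tau$.

The function
\[ G=\tilde g\ln|X|-g\ln|x|+E=(\tilde g-g)\ln|r\tau|+\tilde g\ln|X/x|+E \]
is a difference of two primitives of $\chi^\star(\xi\,dx)$ on the hyperbola, so it
is constant on each branch. By $(*)$, the number $\tilde g-g$ and the coefficients
of the $\tau^k$, $k\ne0$, in $G$ are $O(r^K)$. Hence the values of $G$ on the two
branches differ by $O(r^K)$. Finally, $\tilde\phi-\phi$ equals $G$ on the
horizontal arcs and, by (\ref{glog}), $G+O(r^K|\ln r|)$ on the vertical ones.
\end{demo}

\begin{rem}
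Formula (\ref{S0}) defines a smooth function of the parameters for any family of
curves with such charts, whatever the signs of the $g_j$. By the isochore Morse
lemma \cite{CVV}, this applies to $\{p_\mu=t\}$. When a simple cycle $c$ is
smoothed into a closed curve $c'$ of the family, (\ref{glog}) turns (\ref{S0})
into
\[ \oint_{c'}\xi\,dx+\sum_j\pm g_j(\ln|g_j|-1), \]
with the sign $+$ if $c$ leaves $z_j$ by a horizontal arc. This is the regularized
action of \cite[\S4.2]{CV}.
\end{rem}

\section{The subprincipal term $S_1$}\label{sec:S1}

From now on $\mu=0$.

\subsection{Statement}

At a crossing, $C_0$ has two smooth {\it branches},
$\Lambda_1=\chi(\{\xi=0\})$ and $\Lambda_2=\chi(\{x=0\})$. Along $\Lambda_k$, the
bundle $L$ is spanned by $(\sigma(A)\circ\chi^{-1})e_k$. Let $\vec n_k$ be the
value of this vector at the crossing, divided by its length. At $z_j$, we write
$\vec n_j^{\,-}$ and $\vec n_j^{\,+}$ for the vectors of the branches of arrival
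and of departure. We shall see in the proof that $\nabla$ extends smoothly to the
ends of each edge.

\begin{defi}
Glue the fibers of $L$ at each $z_j$ by $\vec n_j^{\,-}\mapsto\vec n_j^{\,+}$, and
let $\exp(iS_1^\nabla(0))$ be the holonomy along $c$. In other words
$S_1^\nabla(0)=\sum\theta_j$, where parallel transport along $[z_j,z_{j+1}]$ sends
$\vec n_j^{\,+}$ to $e^{i\theta_j}\vec n_{j+1}^{\,-}$.
\end{defi}

The gluing in \cite{CV} uses the same vectors before normalization. Positive
factors do not change the argument of the holonomy.

\begin{defi}\label{def:maslov}
Round off the corners of $c$. Let $m_{\rm smooth}(c)$ be the Maslov index of the
resulting curve, that is, twice the number of counterclockwise turns of its
tangent. If $c$ turns right at $n_R$ vertices and left at $n_L$ vertices, put
\[ m(c)=m_{\rm smooth}(c)+\tfrac12(n_R-n_L). \]
\end{defi}

\begin{theo}\label{theo:S1}
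For every cycle $c$ and every choice of normal forms,
\[ S_1(0)=S_1^\nabla(0)+m(c)\frac\pi2\pmod{2\pi}. \]
\end{theo}

\subsection{The proof}

\begin{demo}
{\it 1. Choice of the vertical.} Let $R$ be the metaplectic operator of a
rotation, and replace $\hat H$ and the $U_j$ by $R\hat HR^\star$ and $RU_j$. This
changes neither the $y_j$ nor $m(c)$. By (F1) and (\ref{transport}), it does not
change $S_1^\nabla(0)$. By Sard's theorem, applied to the direction of the
tangent, we may therefore assume that no branch is vertical at a vertex, and that
the edges of $c$ are vertical only at finitely many turning points.

\medskip\noindent
{\it 2. The jump at a vertex.} Fix a vertex. Let $x_0$ be its abscissa and
$s_1\neq s_2$ the slopes of $\Lambda_1,\Lambda_2$ there. Take a real
$\rho\in C_0^\infty(\R)$ with small support, equal to $1$ near $0$, and define two
scalar functions by
\[ f_1(x)=\rho(x),\qquad \hat f_2(\xi)=\rho(\xi). \]
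They are WKB functions on the two axes, origin included. By (F1),
\[ Uf_k=e^{i\varphi_k/h}(b_k+O(h)), \]
where $\Lambda_k$ is the graph of $\varphi_k'$, and $b_k$ is smooth with small
support and $b_k(x_0)\ne0$. Put $\beta_k=\arg b_k(x_0)$.

As $\mu=0$, both $\alpha$ and $\gamma/h$ are $O(h)$. So, on its two arcs and where
$\rho=1$, the solution $w_k$ has the same phase and principal amplitude as
$f_ke_k$. Writing $UA=(UAU^\star)U$, we see that the principal amplitude of
$UAw_k$ is $b_k\,(\sigma(A)\circ\chi^{-1})e_k$. Hence the polarization of $UAw_k$
extends smoothly through the vertex, where it equals $e^{i\beta_k}\vec n_k$. Since
it is a parallel unit section, $\nabla$ extends smoothly too.

We now compute $\langle Uf_1,Uf_2\rangle$ in two ways. By unitarity,
\[ \langle Uf_1,Uf_2\rangle=\langle f_1,f_2\rangle
=\int\hat\rho(\xi)\rho(\xi)\,d\xi=\sqrt{2\pi h}+O(h^\infty). \]
On the other hand, $x_0$ is the only critical point of $\varphi_1-\varphi_2$, and
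the second derivative there is $s_1-s_2$. By stationary phase,
\[ \langle Uf_1,Uf_2\rangle=\sqrt{2\pi h}\;e^{i(\varphi_1-\varphi_2)(x_0)/h}
\left(\frac{b_1(x_0)\overline{b_2(x_0)}}{|s_1-s_2|^{1/2}}\,
e^{i\frac\pi4\sgn(s_1-s_2)}+O(h)\right). \]
Letting $h\to0$, we get $\varphi_1(x_0)=\varphi_2(x_0)$ and
$\beta_1-\beta_2=-\frac\pi4\sgn(s_1-s_2)$. This relation is unchanged when the
indices $1$ and $2$ are exchanged. So, whichever branches $c$ uses at $z_j$,
\begin{equation}\label{jump}
\beta_j^+-\beta_j^-=-\frac\pi4\sgn(s_j^+-s_j^-)\pmod{2\pi},
\end{equation}
with $\sgn0=0$ if $c$ goes straight on.

\medskip\noindent
{\it 3. Going around the cycle.} Let $k_j$ be the sum of the signs of the turning
points on $[z_j,z_{j+1}]$. The polarization of $W_j^+$ starts from
$e^{i\beta_j^+}\vec n_j^{\,+}$. By (F2), it arrives at $z_{j+1}$ as
$e^{i(\beta_j^++\theta_j+k_j\pi/2)}\vec n_{j+1}^{\,-}$, while that of $W^-_{j+1}$
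is $e^{i\beta_{j+1}^-}\vec n_{j+1}^{\,-}$. Their ratio is $c_{j,0}$. Taking the
product over $j$ and using (\ref{jump}), we obtain
\begin{equation}\label{sum}
S_1(0)=S_1^\nabla(0)+\frac\pi2\sum_{j=1}^n
\Big(k_j-\frac12\sgn(s_j^+-s_j^-)\Big)\pmod{2\pi}.
\end{equation}

It remains to recognize $m(c)$. The index $m_{\rm smooth}(c)$ counts with signs
the passages of the tangent through the vertical. So it equals $\sum(k_j+l_j)$,
where $l_j$ is the count in the $j$-th rounded corner. In a left turn, the tangent
rotates counterclockwise by less than $\pi$. The slope ends up larger if the
vertical is not met ($l_j=0$), and smaller if it is ($l_j=1$). In both cases
\[ -\tfrac12\sgn(s_j^+-s_j^-)=l_j-\tfrac12 . \]
Reversing the path gives $l_j+\frac12$ for a right turn. If $c$ goes straight on,
the left-hand side and $l_j$ are both $0$. The sum in (\ref{sum}) is therefore
$m(c)$.
\end{demo}

\begin{rem}
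The signs $\pm\frac12$, spelled out in Definition \ref{def:maslov}, are given by a
figure in \cite{CV}. In the case computed there,
$\chi'(0)=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$ with
$ab\ne0$, we have $s_2-s_1=1/(ab)$. Step 2 gives
$\beta_1-\beta_2=\frac\pi4\sgn(ab)$, which is the factor $e^{i\varepsilon\pi/4}$
of that paper.
\end{rem}

\begin{rem}
In \cite{CV}, $m$ is defined on simple cycles and extended by linearity. This
agrees with Definition \ref{def:maslov}. Indeed, at each vertex give the weight
$\epsilon=\frac14$ to the branch of larger slope and $\epsilon=-\frac14$ to the
other one. By Step 3, $m(c)=\sum_j(k_j+\epsilon^-_{j+1}-\epsilon_j^+)$. Each term
depends only on an oriented edge and changes sign with its orientation, so $m$ is
linear.
\end{rem}

\section{Application: the boundary of a face}

Let $c$ be a simple closed curve with $n$ vertices which bounds a component of
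$T^\star\R\setminus C_0$, and orient it counterclockwise. It turns left at every
vertex, and the tangent of the rounded curve makes one full turn. Hence
$m(c)=2-n/2$, and
\[ S_1(0)=S_1^\nabla(0)+\pi-\frac{n\pi}4\pmod{2\pi}. \]
To find the Maslov term of a face, in the adiabatic or in the Born-Oppenheimer
problem, it is thus enough to count its corners. In the example of the
introduction, $n=2$ and (\ref{transport}) reduces to Berry's connection, so that
$S_1(0)=S_1^\nabla(0)+\pi/2$.

\end{document}
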